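\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\begin{document}

\title{Existence and classification of geometric reductions of Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $N$ be an $m$-dimensional submanifold of a Poisson manifold $(\M,\Pi)$. A transversal foliation whose first integrals are closed under the bracket reduces $\Pi$ to a Poisson bivector on $N$. We prove a converse: a transversal subbundle along $N$ that satisfies a non-degeneracy condition (we call it free) projects $\Pi$ to a Poisson bivector if and only if it extends to such a foliation. We then solve the existence problem in high rank. If $\rk\Pi\geq 3m-1$ along $N$, reducing foliations always exist and produce every sufficiently small Poisson bivector on $N$. If $\rk\Pi\geq 4m$, the free reducing foliations, up to Poisson diffeomorphisms fixing $N$, correspond bijectively to all Poisson bivectors on $N$. Neither bound can be lowered in these statements, and for $\rk\Pi<2m$ there may be no reduction at all.
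\end{abstract}

\section{Introduction}

When constraints are imposed on a Hamiltonian system, one has to decide which Poisson bracket the constraint submanifold should carry. Dirac \cite{Dirac} settled this for second class constraints. Marsden and Ratiu \cite{MR} gave a geometric scheme in which a subbundle along the submanifold prescribes how functions are prolonged. Marciniak and B\l aszak \cite{MB} worked directly with bivectors. They projected a Poisson bivector $\Pi$ onto the leaves of a foliation along a transversal distribution $\Z$, and their main theorem states that the projection $\Pi_D$ is Poisson when $\Pi$ is $\Z$-invariant. Special cases occur in the theory of separation of variables \cite{DM,FP}.

The theory has since been refined several times. Falceto and Zambon \cite{FZ} found weaker sufficient conditions, one of them in terms of an auxiliary foliation, and showed by an example that this one is not necessary. Cattaneo and Zambon \cite{CZ} obtained further conditions from graded geometry. Recently Aguero, Arsie, Frejlich and Mencattini \cite{AAFM} characterized reducibility of Dirac structures and extended the Marsden--Ratiu scheme to them. All these results test data that are supplied in advance. They do not tell whether a suitable distribution exists, which brackets can be reached, or how many distributions lead to the same bracket. The first of these questions is the difficulty with which \cite{MB} ends.

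In this paper we answer the three questions for an arbitrary $m$-dimensional submanifold $N$ along which $\Pi$ has large rank. We call a transversal subbundle \emph{free} if the projections of the Hamiltonian vector fields of the constraints span $TN$. We prove that i) for a free subbundle, the projected bivector is Poisson if and only if the subbundle extends to an invariant integrable distribution, ii) if $\rk\Pi\geq3m-1$, invariant distributions exist and yield all small Poisson bivectors on $N$, iii) if $\rk\Pi\geq4m$, every Poisson bivector on $N$ is the reduction along a free invariant distribution, and this distribution is unique up to a Poisson diffeomorphism that fixes $N$ pointwise. Thus i) turns the sufficient condition of \cite{MB} into a necessary and sufficient one, while ii) and iii) show that it can always be met.

These results are global along $N$. Neither $\Pi$, nor the matrix of brackets of the constraints, nor the reduced bivector is required to have constant rank, and $N$ may lie in any position relative to the symplectic leaves. The price is that the number of constraints must be large compared with $m$. Some restriction of this kind is unavoidable: we give examples with $\rk\Pi=2m-2$ in which no transversal subbundle at all gives a Poisson bivector.

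Our main tool is an extension theorem for Poisson maps. Its proof rests on the symplectic realizations of Karasev and Weinstein \cite{Karasev,W87,CM}, whose existence corresponds to the case of the zero section in a cotangent bundle. The idea of restricting a realization to a transversal and then applying Moser's method is taken from the normal form theorems of Frejlich and M\u{a}rcu\c{t} \cite{FM1,FM2}; see also \cite{BLM}. Normal forms for a given Poisson map appear in \cite{FM3}, whereas here the map has to be constructed. Near a single point, the extension theorem is close to the theory of function groups \cite{W83} and to the Carath\'eodory--Jacobi--Lie theorem \cite{LMV}. Splitting the problem into a differential part and a bundle-theoretic part follows the usual pattern of the $h$-principle \cite{Gromov}.

\section{Geometric reduction along invariant distributions}

Let $(\M,\Pi)$ be a smooth Poisson manifold and let $N\subset\M$ be an embedded submanifold of dimension $m\geq1$, not necessarily compact. We work on neighbourhoods of the whole of $N$ and shrink them without notice. We regard $\Pi$ as a map $T^*\M\to T\M$ and put $\Pi(\xi,\eta)=\langle\xi,\Pi\eta\rangle$, $\{F,G\}=\Pi(dF,dG)$ and $X_G=\Pi\,dG$. Then $X_G(F)=\{F,G\}$ and $[X_F,X_G]=-X_{\{F,G\}}$. The annihilator of a subspace $E$ is denoted by $E^0$.

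A \emph{complement} is a subbundle $Z\subset T\M|_N$ with $T\M|_N=TN\oplus Z$. It amounts to a bundle map $j:T^*N\to T^*\M|_N$ with $(j\alpha)|_{TN}=\alpha$, the image of $j$ being $Z^0$. The \emph{projection} of $\Pi$ along $Z$ is the bivector
\[
\pi_Z(\alpha,\beta)=\Pi(j\alpha,j\beta)
\]
on $N$. If $N$ is a leaf of a foliation $\mathcal S$, this is the restriction to $N$ of the bivector $\Pi_D$ of \cite{MB}.

\begin{definition}
A complement is \emph{free} if $\Pi j\alpha\in TN$ holds only for $\alpha=0$.
\end{definition}

Let $N$ be given locally by independent constraints $\varphi_i$, and let $X_{i,\parallel}$ be the projection of $X_{\varphi_i}$ onto $TN$ along $Z$. Then $\langle d\varphi_i,\Pi j\alpha\rangle=-\langle\alpha,X_{i,\parallel}\rangle$. So $Z$ is free exactly when the $X_{i,\parallel}$ span $TN$. Dirac's complement is the opposite extreme, with all $X_{i,\parallel}=0$.

\begin{definition}
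An \emph{invariant distribution} is a germ along $N$ of an integrable distribution $\Z$ such that $\Z|_N$ is a complement and the bracket of any two local first integrals of $\Z$ is a first integral. It is \emph{free} if $\Z|_N$ is free. Two invariant distributions are \emph{equivalent} if one is mapped to the other by a germ of a Poisson diffeomorphism of $(\M,\Pi)$ that fixes every point of $N$.
\end{definition}

The next lemma is the reduction theorem of \cite{MB} in the form that we need.

\begin{lemma}\label{retr}
Invariant distributions correspond bijectively, through $\Z=\ker dr$, to germs of retractions $r$ onto $N$ that are Poisson maps for some Poisson bivector $\pi$ on $N$. This bivector is $\pi_Z$, where $Z=\Z|_N$.
\end{lemma}

\begin{proof}
If $\Z$ is integrable and $\Z|_N$ is a complement, small discs in the leaves through the points of $N$ form a tubular neighbourhood. Its projection $r$ is the unique germ of a retraction with $\ker dr=\Z$, and $dr^*=j$ along $N$. If $\Z$ is invariant, then $\{f\circ r,g\circ r\}$ is constant on the discs, so it equals $\pi_Z(df,dg)\circ r$. Hence $\pi_Z$ satisfies the Jacobi identity and $r$ is Poisson. Conversely, if $r$ is Poisson, the first integrals of $\ker dr$ are locally pull-backs under $r$, so they are closed under the bracket.
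\end{proof}

We call $\pi_Z$ the \emph{reduction} of $\Pi$ along $\Z$. Equivalent distributions have the same reduction. If $N$ is a leaf of $\mathcal S$, then near $N$ the map $r$ is a local diffeomorphism on each leaf and carries $\Pi_D$ to $\pi_Z$. In that case $\Pi_D$ is Poisson on a whole neighbourhood of $N$.

\begin{remark}
Integrability of $\Z$ is not assumed in \cite[Theorem 3]{MB}, but without it that theorem fails. A counterexample is given in Section \ref{examples}.
\end{remark}

\section{Extension of transversal subbundles}

We use two known facts. The first is the theorem of Karasev and Weinstein \cite{Karasev,W87}; see \cite[Theorems 4.6 and 4.10]{Mein} for a proof based on \cite{CM}. Every Poisson manifold $(P,\pi)$ is a Lagrangian submanifold of a symplectic manifold $(\Sigma_P,\Omega_P)$ with two submersions $s,t:\Sigma_P\to P$, both equal to the identity on $P$, such that $t$ is Poisson and $\ker ds$ is the symplectic orthogonal of $\ker dt$. Here the Poisson operator of $\Sigma_P$ is the inverse of $v\mapsto i_v\Omega_P$. For $g\in\Sigma_P$ we therefore have an isomorphism $\alpha\mapsto\alpha^\natural$ from $T^*_{t(g)}P$ onto $\ker ds_g$ with
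\begin{equation}\label{nat}
i_{\alpha^\natural}\Omega_P=dt^*\alpha,\qquad dt(\alpha^\natural)=\pi\alpha .
\end{equation}
The exponential map of a metric on the fibres of $s$ gives a diffeomorphism $e_P$ from a neighbourhood of the zero section of $T^*P$ onto a neighbourhood of $P$ in $\Sigma_P$. It is the identity on $P$, the map $s\circ e_P$ is the bundle projection, and the derivative of $e_P$ along the fibres at the zero section is $\alpha\mapsto\alpha^\natural$.

The second fact is Moser's method for gauge transformations \cite{SW,Mein}. Let $\gamma=d\lambda$ be an exact two-form, viewed as the map $v\mapsto i_v\gamma$. Wherever they are defined, the bivectors
\begin{equation}\label{gauge}
\Pi_\tau=\Pi(1+\tau\gamma\Pi)^{-1}
\end{equation}
are Poisson and satisfy $\partial_\tau\Pi_\tau=-\Pi_\tau\gamma\Pi_\tau=L_{\Pi_\tau\lambda}\Pi_\tau$. Hence the flow $\phi_\tau$ of $-\Pi_\tau\lambda$ satisfies $\phi_\tau^*\Pi_\tau=\Pi$.

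It is convenient to allow an arbitrary Poisson manifold $(P,\pi)$ as the target. By \emph{free data} we mean a smooth map $f:N\to P$ and a bundle map $j:f^*T^*P\to T^*\M|_N$ such that
\begin{equation}\label{data}
(j\alpha)|_{TN}=df^*\alpha,\qquad \Pi(j\alpha,j\beta)=\pi(\alpha,\beta),\qquad \Pi j\alpha\in TN\Rightarrow\alpha=0 .
\end{equation}
Then $\im(\Pi j)$ is a subbundle that meets $TN$ trivially. By the tubular neighbourhood theorem there is a submanifold $Y\supset N$ with $TY\oplus\im(\Pi j)=T\M$ along $N$, which we call a \emph{slice}. For the same reason $f$ extends to a map $F:Y\to P$ with
\begin{equation}\label{F}
dF^*\alpha=(j\alpha)|_{TY}\quad\text{along }N .
\end{equation}

\begin{theorem}\label{ext}
(Extension theorem) For any free data $(f,j)$, any slice $Y$ and any extension $F$ of $f$ satisfying (\ref{F}), there is a Poisson map $r$ from a neighbourhood of $N$ to $(P,\pi)$ such that $r=F$ on $Y$ and $dr^*=j$ along $N$.
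\end{theorem}

\begin{proof}
Let $V$ be the vector bundle $F^*T^*P$ over $Y$, and let $\iota:V\to T^*P$ be the natural map. Extend $j$ to a bundle map $V\to T^*\M|_Y$. Near the zero section $Y\subset V$ define
\[
A=e_{\M}\circ j:V\to\Sigma_{\M},\qquad B=e_P\circ\iota:V\to\Sigma_P,
\]
and put
\[
\chi=t\circ A,\qquad r'=t\circ B,\qquad \Theta=A^*\Omega_{\M},\qquad \Theta'=B^*\Omega_P .
\]
On $Y$ we have $\chi=\mathrm{id}$ and $r'=F$. The forms $\Theta$ and $\Theta'$ are closed. They pull back to zero on $Y$, because $\M$ and $P$ are Lagrangian. At $x\in N$ we have $T_xV=T_xY\oplus T^*_{f(x)}P$, and (\ref{nat}) gives
\begin{equation}\label{diffs}
d\chi(v,\beta)=v+\Pi j\beta,\qquad dr'(v,\beta)=dF(v)+\pi\beta .
\end{equation}
Since $Y$ is a slice, $\chi$ is a diffeomorphism between neighbourhoods of $N$. We use it to identify these neighbourhoods, and we call the vectors tangent to the fibres of $V$ vertical.

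If $v$ is vertical, then $dA(v)\in\ker ds$, so $dA(v)=\xi^\natural$ for some covector $\xi$ on $\M$. By (\ref{nat}), $v=\Pi\xi$ and $i_v\Theta=\xi$. Thus
\begin{equation}\label{key1}
\Pi(i_v\Theta)=v\quad\text{for every vertical }v .
\end{equation}
The map $dB$ sends each vertical space isomorphically onto $\ker ds$. So at every point $z$, for every $\alpha\in T^*_{r'(z)}P$, there is a vertical vector $v_\alpha$ with $dB(v_\alpha)=\alpha^\natural$. By (\ref{nat}),
\begin{equation}\label{key2}
i_{v_\alpha}\Theta'=dr'^*\alpha,\qquad dr'(v_\alpha)=\pi\alpha .
\end{equation}

We now compare the two forms at a point of $N$. By (\ref{data}), (\ref{F}) and (\ref{diffs}),
\[
\langle\alpha,dr'(v,\beta)\rangle=\langle j\alpha,v\rangle+\Pi(j\alpha,j\beta)=\langle j\alpha,d\chi(v,\beta)\rangle ,
\]
so that $dr'^*=j$ there. Moreover $v_\alpha=(0,\alpha)$ and $dA(v_\alpha)=(j\alpha)^\natural$. Therefore $i_{v_\alpha}\Theta=j\alpha=i_{v_\alpha}\Theta'$. As both forms vanish on $TY\times TY$, the closed form $\gamma=\Theta'-\Theta$ is zero at all points of $N$.

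Let $\kappa_u$ be multiplication by $u$ in $V$ and let $\mathcal E$ be the Euler vector field. Since $\gamma$ pulls back to zero on $Y$, on a fibrewise star-shaped neighbourhood we have
\[
\gamma=d\lambda,\qquad \lambda=\int_0^1\kappa_u^*(i_{\mathcal E}\gamma)\,\frac{du}{u}.
\]
The form $\lambda$ vanishes at the points of $Y$. It vanishes to second order along $N$, because $\mathcal E$ and $\gamma$ both vanish there. Consequently the bivectors (\ref{gauge}) and the flow $\phi_\tau$ are defined near $N$ for $0\leq\tau\leq1$. The flow fixes $Y$ pointwise, and $d\phi_\tau$ is the identity along $N$.

For vertical $v$, equation (\ref{key1}) gives $(1+\gamma\Pi)(i_v\Theta)=i_v\Theta'$, and hence $\Pi_1(i_v\Theta')=v$. Taking $v=v_\alpha$ and using (\ref{key2}), we obtain
\[
dr'\,\Pi_1\,dr'^*\alpha=dr'(v_\alpha)=\pi\alpha .
\]
So $r'$ is a Poisson map for $\Pi_1$, and $r=r'\circ\phi_1$ has the required properties.
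\end{proof}

Taking $P=N$ and $f=\mathrm{id}$, and using Lemma \ref{retr}, we obtain the converse of the reduction theorem.

\begin{corollary}\label{conv}
Let $Z$ be a free complement. Then $\pi_Z$ is Poisson if and only if $Z=\Z|_N$ for some invariant distribution $\Z$.
\end{corollary}

In particular, for free complements the foliation criterion of \cite[Section 4.2]{FZ} is also necessary. We turn to uniqueness.

\begin{lemma}\label{uniq}
Let $r_0$ and $r_1$ satisfy the conclusion of Theorem \ref{ext} for the same $(f,j)$, $Y$ and $F$. Then $r_0=r_1\circ\psi$ for a germ $\psi$ of a Poisson diffeomorphism that is the identity on $Y$.
\end{lemma}

\begin{proof}
Near $N$ both maps are submersions, and both distributions $\Pi(\im dr_i^*)$ have rank $\dim P$ and are complementary to $TY$. Consider the submanifold $\{(x,x'):r_0(x)=r_1(x')\}$ of $\M\times\M$. The vector fields $(X_{h\circ r_0},X_{h\circ r_1})$, $h\in C^\infty(P)$, are tangent to it and are closed under commutators. They span a foliation of it of rank $\dim P$. Small discs in the leaves through the points $(y,y)$, $y\in Y$, form a submanifold whose two projections to $\M$ are local diffeomorphisms along $Y$. Near $N$ it is the graph of a diffeomorphism $\psi$ with
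\[
\psi|_Y=\mathrm{id},\qquad r_1\circ\psi=r_0,\qquad \psi_*X_{h\circ r_0}=X_{h\circ r_1}.
\]
The bivectors $\Pi$ and $\psi^*\Pi$ are both invariant under all $X_{h\circ r_0}$, and the flows of these fields sweep out a neighbourhood of $N$ starting from $Y$. It is therefore enough to show that $L\Pi L^*=\Pi$, where $L=d\psi_y$ and $y\in Y$.

We have $L^*dr_1^*=dr_0^*$ and $L\Pi\,dr_0^*=\Pi\,dr_1^*$, so the identity holds on $\im dr_1^*$. Modulo $\im dr_1^*$, any covector is equal to a covector $\eta$ with $v=\Pi\eta\in T_yY$. For such $\eta$ we claim that $L^*\eta=\eta$. This is clear on $T_yY$. On the complementary space $\Pi(\im dr_0^*)$ we use that $dr_0=dr_1$ on $T_yY$:
\[
\langle\eta,L\Pi\,dr_0^*\alpha\rangle=\langle\eta,\Pi\,dr_1^*\alpha\rangle=-\langle\alpha,dr_1v\rangle=-\langle\alpha,dr_0v\rangle=\langle\eta,\Pi\,dr_0^*\alpha\rangle .
\]
Thus $L\Pi L^*\eta=Lv=v=\Pi\eta$.
\end{proof}

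\begin{theorem}\label{homot}
Let $\Z_0$ and $\Z_1$ be free invariant distributions with the same reduction $\pi$. If $\Z_0|_N$ and $\Z_1|_N$ are joined by a smooth path of free complements with projection $\pi$, then $\Z_0$ and $\Z_1$ are equivalent.
\end{theorem}

\begin{proof}
Let $r_0,r_1$ be the two retractions and let $j_\tau$ describe the path. We may assume that $j_\tau$ is defined for all $\tau\in\R$ and is constant for $\tau\leq1/3$ and for $\tau\geq2/3$. Equip $\M\times\R$ with the bivector $\Pi$, so that $\tau$ is a Casimir. The projection $f:N\times\R\to N$ and the map $j=(j_\tau,0)$ are free data along $N\times\R$. Choose a slice $Y$. Near $N$, its intersections with the levels of $\tau$ are slices for the $j_\tau$.

Choose an extension of $f$ to a neighbourhood of $N\times\R$ whose transposed differential along $N\times\R$ is $j$, and which equals $r_0$ at $\tau=0$ and $r_1$ at $\tau=1$. To obtain it, embed $N$ in a Euclidean space, glue an arbitrary extension with this differential to $r_0$ and $r_1$ by a partition of unity in $\tau$, and retract back to $N$. Let $F$ be its restriction to $Y$. Theorem \ref{ext} gives a smooth family of Poisson retractions $R_\tau$ onto $(N,\pi)$. By Lemma \ref{uniq}, $R_0$ is equivalent to $r_0$ and $R_1$ to $r_1$. It remains to compare $R_0$ with $R_1$.

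For $h\in C^\infty(N)$ write $h_\tau=h\circ R_\tau$. The fields $X_{h_\tau}$ span a foliation of rank $m$ near $N\times\R$, complementary to $TY$. The formula $\theta(\Pi\,dR_\tau^*\alpha)=\langle\alpha,\partial_\tau R_\tau\rangle$ defines a one-form on its leaves, with $\theta(X_{h_\tau})=\partial_\tau h_\tau$. This form is closed, since
\[
d\theta(X_{h_\tau},X_{g_\tau})=\{\partial_\tau g_\tau,h_\tau\}-\{\partial_\tau h_\tau,g_\tau\}+\partial_\tau\{h_\tau,g_\tau\}=0 .
\]
Integrating $\theta$ over small discs in the leaves, centred at the points of $Y$, we get a smooth function $K$ with $K|_Y=0$ and $X_{h_\tau}(K)=\partial_\tau h_\tau$. Writing $K_\tau=K(\cdot,\tau)$, we have
\begin{equation}\label{transport}
\partial_\tau h_\tau+X_{K_\tau}(h_\tau)=0 .
\end{equation}
On $N\times\R$ we have $\partial_\tau R_\tau=0$. So $dK$ vanishes there both on the leaves and on $TY$, and therefore vanishes altogether. The Hamiltonian flow $\psi_\tau$ of $K_\tau$ thus fixes $N$ pointwise and is defined near $N$ for $0\leq\tau\leq1$. By (\ref{transport}), $R_1\circ\psi_1=R_0$.
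\end{proof}

\section{Existence and classification of reductions}

Corollary \ref{conv} and Theorem \ref{homot} leave us with a problem about vector bundles: to find free complements with a prescribed projection $\pi$, and paths between them. The rank that this requires depends on how far $\pi$ coincides with $\Pi$. For a bivector $\pi$ on $N$ and $x\in N$ put
\[
\Delta_x=\{v\in T_xN:\ v=\Pi\xi=\pi(\xi|_{T_xN})\text{ for some }\xi\in T^*_x\M\},\qquad \delta_x=\dim\Delta_x .
\]
Clearly $\delta_x\leq\rk\pi_x\leq m$.

\begin{lemma}\label{lin}
Fix $x\in N$, a basis $\alpha_1,\ldots,\alpha_m$ of $T^*_xN$ and an index $a\leq m$. Let $\xi_1,\ldots,\xi_a\in T^*_x\M$ satisfy $\xi_i|_{T_xN}=\alpha_i$ and $\Pi(\xi_i,\xi_l)=\pi(\alpha_i,\alpha_l)$. Suppose that the sum
\[
E=T_xN\oplus\R\,\Pi\xi_1\oplus\cdots\oplus\R\,\Pi\xi_{a-1}
\]
is direct and contains $\Pi\xi_a$. Then the bilinear form $\Pi|_{E^0}$ has rank at least $\rk\Pi_x-2m-\delta_x+2$.
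\end{lemma}

\begin{proof}
The space $S=\im\Pi_x$ carries the symplectic form $\omega(\Pi\xi,v)=\langle\xi,v\rangle$. Put $W=T_xN\cap S$ and $w=\dim W$. On $W\oplus T^*_xN$ define the skew form
\[
G\big((v,\alpha),(v',\alpha')\big)=\omega(v,v')+\langle\alpha,v'\rangle-\langle\alpha',v\rangle+\pi(\alpha,\alpha').
\]
If $(v,\alpha)\in\ker G$, then $v=-\pi\alpha$, and $\alpha$ agrees with $\omega(\pi\alpha,\cdot)$ on $W$. Hence some covector $\xi$ restricts to $\alpha$ on $T_xN$ and to $\omega(\pi\alpha,\cdot)$ on $S$. Then $\Pi\xi=\pi\alpha$, so $v\in\Delta_x$. If moreover $v=0$, then $\alpha$ annihilates $W$. It follows that $\dim\ker G\leq\delta_x+m-w$, that is, $\rk G\geq2w-\delta_x$.

Let $G_a$ be the restriction of $G$ to $W\oplus\mathrm{span}(\alpha_1,\ldots,\alpha_a)$. This subspace has codimension $m-a$, so $\rk G_a\geq2w-\delta_x-2(m-a)$. The map
\[
\Big(v,\sum c_i\alpha_i\Big)\mapsto v+\sum c_i\Pi\xi_i
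\]
pulls $\omega$ back to $G_a$. Since $\Pi\xi_a\in E$, its image is $E'=E\cap S$, which has dimension $w+a-1$. So $\omega|_{E'}$ has the same rank as $G_a$.

Finally, $\Pi$ maps $E^0$ onto the $\omega$-orthogonal of $E'$ in $S$. Therefore
\begin{align*}
\rk\Pi|_{E^0}&=\rk\Pi_x-2\dim E'+\rk\omega|_{E'}\\
&\geq\rk\Pi_x-2(w+a-1)+2w-\delta_x-2(m-a),
\end{align*}
which is the asserted bound.
\end{proof}

Let $\mathcal B$ be either $N$ or $N\times\R$, and let $b=\dim\mathcal B$. A \emph{solution} over an open subset of $\mathcal B$ assigns smoothly to each of its points, lying over $x\in N$, a map $j:T^*_xN\to T^*_x\M$ that satisfies (\ref{data}) with $f=\mathrm{id}$.

\begin{lemma}\label{sect}
Suppose that $\rk\Pi_x\geq2m+b-1+\delta_x$ for all $x\in N$. Then any solution given near a closed, possibly empty, set $C\subset\mathcal B$ agrees near $C$ with a solution over $\mathcal B$.
\end{lemma}

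\begin{proof}
Take a locally finite family of compact sets whose interiors cover $\mathcal B$, each contained in an open set on which $T^*N$ is trivial. We add these sets to $C$ one at a time. It is thus enough to prove the statement over an open set $O$ on which $T^*N$ has a frame $\alpha_1,\ldots,\alpha_m$, with $C$ closed in $O$.

We construct the sections $\xi_a=j\alpha_a$ successively. Suppose that $\xi_1,\ldots,\xi_{a-1}$ have been found on $O$, agree with the given ones near $C$, and satisfy the conditions (\ref{data}) that involve only them. Then the spaces $E$ of Lemma \ref{lin} form a vector bundle over $O$. The equations
\[
\xi|_{TN}=\alpha_a,\qquad \langle\xi,\Pi\xi_l\rangle=\pi(\alpha_a,\alpha_l)\quad(l<a)
\]
prescribe $\xi$ on $E$. They define an affine bundle $\mathcal A\to O$ modelled on $E^0$. We need a section of $\mathcal A$ that avoids the zeros of
\[
\Lambda(\xi)=\Pi\xi\bmod E .
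\]
The derivative of $\Lambda$ along the fibres is the bilinear form $\Pi|_{E^0}$. By Lemma \ref{lin} it has rank at least $b+1$ at every zero of $\Lambda$. So the zeros lie in a countable union of submanifolds of $\mathcal A$ of codimension $b+1$.

A partition of unity gives a section $\xi$ of $\mathcal A$ that agrees with the given one on a closed neighbourhood $C'$ of $C$. Choose a smooth function $\mu$ whose zero set is $C'$, and sections $\eta_1,\ldots,\eta_n$ that span $E^0$ at every point. The map
\[
(O\setminus C')\times\R^n\to\mathcal A,\qquad (z,c)\mapsto\xi(z)+\mu(z)\sum c_i\eta_i(z)
\]
is a submersion. The preimage of the zeros of $\Lambda$ lies in countably many submanifolds of dimension $n-1$, so its projection to $\R^n$ has measure zero. For any $c$ outside this projection, $\xi_a=\xi+\mu\sum c_i\eta_i$ is the required section.
\end{proof}

We can now prove the main result.

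\begin{theorem}\label{main}
Let $N$ be an $m$-dimensional embedded submanifold of a Poisson manifold $(\M,\Pi)$, and let $\pi$ be any Poisson bivector on $N$.

i) If $\rk\Pi_x\geq3m-1+\delta_x$ for all $x\in N$, then $\pi$ is the reduction of $\Pi$ along a free invariant distribution.

ii) If $\rk\Pi_x\geq3m+\delta_x$ for all $x\in N$, then any two such distributions are equivalent.
\end{theorem}

\begin{proof}
For i), Lemma \ref{sect} with $\mathcal B=N$ and $C=\emptyset$ gives a free complement with projection $\pi$. Corollary \ref{conv} extends it to an invariant distribution. For ii), take $\mathcal B=N\times\R$ and $C=N\times\{0,1\}$, and prescribe the two complements near $\tau=0$ and $\tau=1$. Lemma \ref{sect} gives a path to which Theorem \ref{homot} applies.
\end{proof}

Since $\delta_x\leq m$, we obtain a complete classification.

\begin{corollary}\label{bij}
If $\rk\Pi\geq4m$ along $N$, reduction is a bijection from the set of equivalence classes of free invariant distributions onto the set of all Poisson bivectors on $N$.
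\end{corollary}

For instance, however an $m$-dimensional Poisson manifold is embedded in $\R^{4m}$, its bracket is a reduction of the canonical one. A smaller rank is enough for small brackets.

\begin{corollary}\label{small}
Suppose that $\rk\Pi\geq3m-1$ along $N$. Then the zero section of $\Lambda^2TN$ has a neighbourhood such that every Poisson bivector with values in it is the reduction along a free invariant distribution. In particular, invariant distributions exist. If $N$ is compact, every Poisson bivector on $N$ is a reduction up to a positive constant factor.
\end{corollary}

\begin{proof}
For $\pi=0$ we have $\delta_x=0$, so Lemma \ref{sect} gives a free complement $j_0$ with zero projection. By freeness there is a bundle map $c:TN\to TN^0$ with $\langle cv,\Pi j_0\beta\rangle=\langle\beta,v\rangle$. For a bivector $\sigma$ on $N$ put $j=j_0-\frac12c\sigma$. Then
\[
\Pi(j\alpha,j\beta)=\sigma(\alpha,\beta)+\tfrac14\Pi(c\sigma\alpha,c\sigma\beta).
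\]
As a function of $\sigma$, the right-hand side is a fibre-preserving diffeomorphism between neighbourhoods of the zero section of $\Lambda^2TN$. Moreover, $j$ is free when $\sigma$ is small. So every small bivector is the projection along a free complement, and Corollary \ref{conv} applies.
\end{proof}

\begin{remark}
Near a single point $x$ it is enough to choose each $\xi_a$ so that $\Lambda(\xi_a)\neq0$ at $x$. By Lemma \ref{lin} this is possible when $\rk\Pi_x\geq2m-1+\delta_x$. Hence an invariant distribution exists near $x$ as soon as $\rk\Pi_x\geq2m$, whatever singularity $\Pi$ has at $x$.
\end{remark}

\section{Reduction of Hamiltonian dynamics}

In \cite{MB} a Hamiltonian vector field $\Pi\,dH$ is reduced to its Hamiltonian projection $\Pi_D\,dH$. On $N$ this is the vector field $\pi_Z\,d(H|_N)$. Our results determine which systems arise in this way.

\begin{corollary}
Let $\rk\Pi\geq4m$ along $N$ and let $\pi$ be a Poisson bivector on $N$. There is a free invariant distribution, with retraction $r$, such that

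i) for every $H\in C^\infty(\M)$ the Hamiltonian projection of $\Pi\,dH$ on $N$ is $\pi\,d(H|_N)$;

ii) for every $h\in C^\infty(N)$ the map $r$ sends trajectories of $\Pi\,d(h\circ r)$ to trajectories of $\pi\,dh$.

Any two such distributions give systems $\Pi\,d(h\circ r)$ that are conjugate near $N$, by a Poisson diffeomorphism that fixes $N$ and does not depend on $h$. If $N$ is compact and only $\rk\Pi\geq3m-1$, then i) and ii) can be achieved up to a constant rescaling of time.
\end{corollary}

\begin{proof}
Choose the distribution by Corollary \ref{bij}. Then i) holds because $\pi_Z=\pi$, and ii) holds because $r$ is Poisson. The first of the remaining statements is the uniqueness in Corollary \ref{bij}. The second follows from Corollary \ref{small}, applied to $\varepsilon\pi$ with $\varepsilon>0$ small.
\end{proof}

\section{Examples}\label{examples}

The following examples show that our hypotheses are needed. In each of them $\M$ is symplectic and $N$ is a level set of globally defined constraints.

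We begin with integrability. On $\R^6$ with $\{q_i,p_l\}=\delta_{il}$ take the constraints $q_1,q_2$. Let $\Z$ be spanned by the Hamiltonian vector fields of $p_1$ and $p_2+q_1q_3$, namely
\[
\frac{\partial}{\partial q_1},\qquad \frac{\partial}{\partial q_2}-q_3\frac{\partial}{\partial p_1}-q_1\frac{\partial}{\partial p_3}.
\]
Both fields preserve $\Pi$, so $\Pi$ is $\Z$-invariant in the sense of \cite{MB}. On a level set of the constraints,
\[
j\,dp_1=dp_1+q_3\,dq_2,\quad j\,dp_2=dp_2,\quad j\,dp_3=dp_3+q_1\,dq_2,\quad j\,dq_3=dq_3 .
\]
The projected bracket therefore has
\[
\{p_1,p_2\}=q_3,\qquad \{p_2,p_3\}=-q_1,\qquad \{p_3,p_1\}=0,\qquad \{q_3,p_3\}=1,
\]
where $q_1$ is constant. The Jacobiator of $p_1,p_2,p_3$ equals $1$, so the projection is not Poisson.

Next we show that freeness cannot be dropped from Corollary \ref{conv}. In the same $\R^6$ let $N=\{q_3=p_3=0\}$, with its canonical bivector $\pi_0$. Put $\vartheta=dq_1+q_2\,dp_2$ and $v=\pi_0\vartheta$, and let $Z$ be spanned by $\partial/\partial q_3$ and $\partial/\partial p_3+v$. Then $j\alpha=\alpha-\alpha(v)\,dp_3$, so $\pi_Z=\pi_0$ is Poisson. If $Z$ came from a Poisson retraction $r$, the distribution $\Pi(\im dr^*)$ would be integrable. Its intersection with $TN$ is $\{\pi_0\alpha:\alpha(v)=0\}=\ker\vartheta$. This has constant rank and would be integrable too, contradicting $\vartheta\wedge d\vartheta\neq0$.

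We now test the two bounds. Recall that $\rk\Pi$ is even.

\begin{proposition}
i) For every $m\geq2$ there is a compact $N$, with $\rk\Pi$ equal to the largest even number below $3m-1$, such that no complement has projection zero.

ii) For every $m$ divisible by $4$ there is a compact $N$, with $\rk\Pi=4m-2$, that carries a Poisson bivector which is not the projection along any free complement.
\end{proposition}

\begin{proof}
Write $m=2d+\epsilon$ with $\epsilon\in\{0,1\}$. Let $\mathbf T^\epsilon$ be a point or a circle, and take
\[
N=\C P^d\times\mathbf T^\epsilon\ \subset\ \M=\C P^d\times T^*\mathbf T^\epsilon\times\C^l
\]
with the product symplectic structure. If $u$ is the hyperplane class, the total Chern classes are
\[
c(T\M|_N)=(1+u)^{d+1},\qquad c(TN\otimes\C)=(1-u^2)^{d+1}.
\]
Recall that an isotropic subbundle $I$ of a symplectic vector bundle spans, for a compatible complex structure, a complex subbundle isomorphic to $I\otimes\C$.

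For i) take $l=2d-1$, so that $\rk\Pi=6d+2\epsilon-2$. If $\pi_Z=0$, then $\im(\Pi j)\cong TN$ is isotropic. Hence $T\M|_N\cong(TN\otimes\C)\oplus Q$ with $Q$ of complex rank $d-1$. But $c(Q)=(1-u)^{-(d+1)}$ gives $c_d(Q)=\binom{2d}{d}u^d\neq0$, which is impossible.

For ii) we have $\epsilon=0$ and $d$ even, and we take $l=3d-1$. Let $\pi$ be the Poisson bivector of the factor $\C P^d$. If $\pi_Z=\pi$, the $\C^l$-component of $\Pi j$ has isotropic image. If $Z$ is free, this component is also injective. So the trivial bundle $\C^l$ splits as $(TN\otimes\C)\oplus Q$, again with $Q$ of rank $d-1$. Now $c(Q)=(1-u^2)^{-(d+1)}$ gives $c_d(Q)=\binom{3d/2}{d/2}u^d\neq0$, which is again impossible.
\end{proof}

Finally, we show that there may be no reduction at all when $\rk\Pi<2m$. For $d,k\geq1$ let
\[
N=S^{2d+1}\times\mathbf T^{k-1}\ \subset\ \M=\C^{d+1}\times T^*\mathbf T^{k-1}.
\]
Here $m=2d+k$ and $\rk\Pi=2m-2d$. The submanifold $N$ is a level set of the $k$ commuting constraints $|z|^2,p_1,\ldots,p_{k-1}$. The Hopf map defines a fibration $\varpi:N\to\C P^d$ with fibre $\mathbf T^k$.

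A function $h\circ\varpi$ has an extension that commutes with the constraints, and $j\,d(h\circ\varpi)$ differs from the differential of this extension by an element of $TN^0$. Since $\Pi$ vanishes on $TN^0\times TN^0$, the map $\varpi$ carries $\pi_Z$ to the reduced symplectic structure of $\C P^d$, whatever the complement $Z$ is. Suppose that $\pi_Z$ is Poisson. Then the fields $\pi_Z\,d(h\circ\varpi)$ span an integrable distribution complementary to the fibres, that is, a flat connection. As $N$ is compact and $\C P^d$ is simply connected, $N$ would be diffeomorphic to $\C P^d\times\mathbf T^k$. This is false, because the second homotopy group of $N$ is trivial. The link between flat connections and brackets on first class constraint surfaces used here is known; see for example \cite{Ciaglia}.

\section{Conclusions}

For free complements, the existence of an invariant extension is equivalent to the Jacobi identity for the projected bivector. This replaces the search for invariant distributions, a non-linear system of partial differential equations, by a problem about vector bundles. We solved that problem when the rank of $\Pi$ is large. From rank $3m-1$ on, all small Poisson brackets on $N$ are reductions. From rank $4m$ on, all Poisson brackets are reductions, each along an essentially unique free invariant distribution. Both bounds are optimal for these statements.

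Two questions remain open. We do not know whether some reduction always exists globally when $2m\leq\rk\Pi<3m-1$. Nor do we know the least rank that guarantees that every Poisson bracket on $N$ is a reduction when non-free invariant distributions are admitted. For $m\geq2$ our results place it between $3m-1$ and $4m$.

\begin{thebibliography}{99}

\bibitem{Dirac} P. A. M. Dirac, ``Generalized Hamiltonian dynamics'', \emph{Can. J. Math.} \textbf{2} (1950) 129--148.

\bibitem{MR} J. E. Marsden, T. Ratiu, ``Reduction of Poisson manifolds'', \emph{Lett. Math. Phys.} \textbf{11} (1986) 161--169.

\bibitem{MB} K. Marciniak, M. B\l aszak, ``Geometric reduction of Hamiltonian systems'', \emph{Rep. Math. Phys.} \textbf{55} (2005).

\bibitem{DM} L. Degiovanni, G. Magnano, ``Tri-Hamiltonian vector fields, spectral curves and separation coordinates'', \emph{Rev. Math. Phys.} \textbf{14} (2002).

\bibitem{FP} G. Falqui, M. Pedroni, ``Separation of variables for bi-Hamiltonian systems'', \emph{Math. Phys. Anal. Geom.} \textbf{6} (2003) 139--179.

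\bibitem{FZ} F. Falceto, M. Zambon, ``An extension of the Marsden--Ratiu reduction for Poisson manifolds'', \emph{Lett. Math. Phys.} \textbf{85} (2008), arXiv:0806.0638.

\bibitem{CZ} A. S. Cattaneo, M. Zambon, ``A supergeometric approach to Poisson reduction'', \emph{Comm. Math. Phys.} \textbf{318} (2013) 675--716.

\bibitem{AAFM} D. Aguero, A. Arsie, P. Frejlich, I. Mencattini, ``Concurring reduction schemes for Dirac structures'', arXiv:2604.26196.

\bibitem{Karasev} M. V. Karasev, ``Analogues of objects of Lie group theory for nonlinear Poisson brackets'', \emph{Math. USSR Izv.} \textbf{28} (1987) 497--527.

\bibitem{W87} A. Weinstein, ``Symplectic groupoids and Poisson manifolds'', \emph{Bull. Amer. Math. Soc.} \textbf{16} (1987) 101--104.

\bibitem{CM} M. Crainic, I. M\u{a}rcu\c{t}, ``On the existence of symplectic realizations'', \emph{J. Symplectic Geom.} \textbf{9} (2011) 435--444.

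\bibitem{FM1} P. Frejlich, I. M\u{a}rcu\c{t}, ``The normal form theorem around Poisson transversals'', \emph{Pacific J. Math.} \textbf{287} (2017), arXiv:1306.6055.

\bibitem{FM2} P. Frejlich, I. M\u{a}rcu\c{t}, ``On dual pairs in Dirac geometry'', \emph{Math. Z.} \textbf{289} (2018), arXiv:1602.02700.

\bibitem{BLM} H. Bursztyn, H. Lima, E. Meinrenken, ``Splitting theorems for Poisson and related structures'', \emph{J. Reine Angew. Math.} \textbf{754} (2019), arXiv:1605.05386.

\bibitem{FM3} P. Frejlich, I. M\u{a}rcu\c{t}, ``Normal forms for Poisson maps and symplectic groupoids around Poisson transversals'', arXiv:1508.05670.

\bibitem{W83} A. Weinstein, ``The local structure of Poisson manifolds'', \emph{J. Diff. Geom.} \textbf{18} (1983) 523--557.

\bibitem{LMV} C. Laurent-Gengoux, E. Miranda, P. Vanhaecke, ``Action-angle coordinates for integrable systems on Poisson manifolds'', \emph{Int. Math. Res. Not.} (2011) 1839--1869.

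\bibitem{Gromov} M. Gromov, \emph{Partial Differential Relations}, Springer, 1986.

\bibitem{Mein} E. Meinrenken, ``Poisson geometry from a Dirac perspective'', \emph{Lett. Math. Phys.} \textbf{108} (2018), arXiv:1612.00559.

\bibitem{SW} P. \v{S}evera, A. Weinstein, ``Poisson geometry with a 3-form background'', \emph{Prog. Theor. Phys. Suppl.} \textbf{144} (2001) 145--154.

\bibitem{Ciaglia} F. M. Ciaglia, F. Di Cosmo, A. Ibort, G. Marmo, L. Schiavone, A. Zampini, ``The geometry of the solution space of first order Hamiltonian field theories II: non-Abelian gauge theories'', arXiv:2208.14155.

\end{thebibliography}
\end{document}
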